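\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Cnd}{\mathcal C_{n,d}}
\newcommand{\ent}{\operatorname{ent}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Enumeration of contractible and collapsible hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cayley's formula counts the contractible graphs on $n$ labeled vertices. We consider the same problem one dimension higher. Our main result, Theorem~\ref{thm:main}, is that there are $((\theta_2+o(1))n)^{\binom{n-1}2}$ contractible $2$-dimensional simplicial complexes on $n$ vertices, and that almost all of them become $2$-collapsible once a vanishing fraction of their triangles is deleted. The constant $\theta_2$ is the value of an entropy maximization problem and lies between $0.778$ and $0.842$. The same variational formula gives the growth rate of the number of $d$-collapsible hypertrees for every $d$. We show that this rate does not approach the trivial upper bound as $d$ grows, which confirms a suggestion of Linial and Peled.
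\end{abstract}

\section{Introduction}

A graph is a tree if its reduced homology vanishes, if it is contractible, or if it can be reduced to a point by removing leaves. In higher dimensions these three conditions define different classes of complexes, and each class comes with its own version of Cayley's enumeration problem.

The homological version is due to Kalai~\cite{kalai}. A {\em $d$-hypertree} is a $d$-dimensional simplicial complex $T$ with a full $(d-1)$-skeleton and $H_{d-1}(T;\Q)=H_d(T;\Q)=0$. On $n$ vertices it has $\binom{n-1}d$ faces of dimension $d$. Kalai proved that the weights $|H_{d-1}(T;\Z)|^2$ of these hypertrees add up to $n^{\binom{n-2}d}$, and much is now known about the resulting determinantal measure~\cite{KN,Mes,MP}.

This paper is about the other two versions, for which no determinantal formula is available. An {\em elementary $d$-collapse} removes a $(d-1)$-face that lies in exactly one $d$-face, together with that $d$-face. A $d$-complex is {\em $d$-collapsible} if such steps can remove all its $d$-faces. We write $\Cnd$ for the set of $d$-collapsible $d$-hypertrees on $[n]$, and $\mathcal K_n$ for the set of contractible $2$-complexes with vertex set $[n]$. The contractible $2$-hypertrees form a class between $\mathcal C_{n,2}$ and $\mathcal K_n$.

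Linial and Peled~\cite{LP} raised the enumeration problem for collapsible and for contractible hypertrees. To our knowledge, the best bounds so far are those in their paper:
\begin{equation}\label{eqn:old}
\left(\frac{n}{e^{\frac12+\cdots+\frac1d}}\right)^{\binom{n-2}d}\le|\Cnd|\le\left(\frac{e}{d+1}\cdot n\right)^{\binom{n-1}d}.
\end{equation}
The lower bound comes from a construction of Kalai by iterated cones. The upper bound counts all the complexes with the right number of faces. For $d=2$ the two constants are about $0.606$ and $0.906$.

Contractible complexes appear much harder to count than collapsible ones. The dunce hat~\cite{zeeman} is contractible and admits no collapse at all, and Lofano and Newman~\cite{LN} suspect that almost no contractible complex is collapsible. Contractible $2$-complexes correspond to balanced presentations of the trivial group. No algorithm is known to recognize these, and they can be extremely complicated~\cite{LiN}. We show that the two counts nevertheless agree up to a factor of $e^{o(n^2)}$, and we find their common growth rate.

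\begin{theorem}\label{thm:main}
Let $\theta_2$ be the constant of Definition~\ref{def:schedule} below. The number of contractible $2$-complexes, the number of contractible $2$-hypertrees and the number of $2$-collapsible $2$-hypertrees on $[n]$ are all equal to
\[
\big((\theta_2+o(1))\cdot n\big)^{\binom{n-1}2}.
\]
Moreover, all but an $e^{-\Omega(n^2)}$ fraction of the complexes in each of the first two classes can be made $2$-collapsible by deleting at most $15n^2/\log n$ triangles.
\end{theorem}

The constant describes the most productive way to run a collapse backwards. Every vertex gets a random type. Every $(d-1)$-face is born at a random time, whose law depends on the types of its vertices, and it then selects a $d$-face all of whose other facets were born earlier. We write $h(f)=-\int f\log f$ for the entropy of a density $f$.

\begin{definition}\label{def:schedule}
A {\em $d$-dimensional schedule} consists of a probability space $(I,\mu)$ of types and, for every $x\in I^d$, a continuous distribution function $w_x$ on $\R$ and a probability density $f_x$ on $[0,1]$. These depend on $x$ measurably and symmetrically, and they satisfy
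\begin{equation}\label{eqn:schedule}
w_x(t)\le\int_0^{a_x(t)}f_x\quad\mbox{for all $x$ and $t$, where}\quad
a_x(t)=\int_I\prod_{i=1}^d w_{(x_1,\ldots,x_{i-1},z,x_{i+1},\ldots,x_d)}(t)\,d\mu(z).
\end{equation}
The {\em entropy} of the schedule is $\ent(w,f)=\int h(f_x)\,d\mu^d(x)$, and $\log\theta_d$ is the supremum of the entropies of all $d$-dimensional schedules.
\end{definition}

Here $w_x$ is the law of the birth time, and $a_x(t)$ is the fraction of the $d$-faces through a given $(d-1)$-face that are available to it at time $t$. The density $f_x$ describes the position of the selected $d$-face, when these faces are listed as they become available. For example, take a single type, let $w(t)=t$ on $[0,1]$, and let $f$ be the density of $\xi^d$ with $\xi$ uniform in $[0,1]$. This schedule has entropy $\log d-(d-1)$, so $\theta_2\ge2/e$.

Theorem~\ref{thm:main} rests on two results. The first is enumerative and holds in every dimension.

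\begin{theorem}\label{thm:coll}
For every $d\ge2$,
\[
|\Cnd|=\big((\theta_d+o(1))\cdot n\big)^{\binom{n-1}d}.
\]
\end{theorem}

The second is topological. Let $\Gamma(X)$ be the bipartite inclusion graph between the edges and the triangles of a $2$-complex $X$, and let $\nu(X)$ be the largest number of pairwise disjoint cycles in $\Gamma(X)$.

\begin{theorem}\label{thm:top}
Every finite contractible $2$-complex $X$ can be made $2$-collapsible by deleting at most $5\nu(X)$ triangles.
\end{theorem}

For an arbitrary $2$-complex, the Erd\H{o}s--P\'osa theorem gives a bound of order $\nu\log\nu$. We will have $\nu=O(n^2/\log n)$, where that bound says nothing, so the absence of the logarithm is essential.

We do not have a closed form for $\theta_d$, but the variational formula yields the following estimates.

\begin{theorem}\label{thm:const}
We have $0.778<\theta_2<0.842$. The limit $\lambda=\lim_{d\to\infty}(d+1)\theta_d$ exists, and $1.95<\lambda<e$.
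\end{theorem}

\begin{remark}
\begin{enumerate}
\item The main theorem of~\cite{LP} gives about $(0.751\cdot n)^{\binom{n-1}2}$ hypertrees in dimension $2$. By Theorem~\ref{thm:const} the collapsible ones alone are exponentially more numerous than this.
\item The bounds~(\ref{eqn:old}) give $1.52<\lambda\le e$. The possibility that the upper bound is not approached for large $d$ was raised in~\cite{LP}.
\item The error terms in the proof of Theorem~\ref{thm:coll} are effective and do not depend on the schedule. Hence $\theta_d$ can in principle be computed to any precision.
\end{enumerate}
\end{remark}

The structural part of Theorem~\ref{thm:main} also separates homotopy from homology on the exponential scale.

\begin{corollary}\label{cor:rare}
A uniformly random $2$-hypertree on $[n]$ is contractible with probability $e^{-\Omega(n^2)}$.
\end{corollary}

Several of our tools have earlier sources. We encode collapses by a variant of the parking functions of Postnikov and Shapiro~\cite{PS}, using Dhar's burning algorithm~\cite{dhar,CP}. A different extension of these notions to hypergraphs appears in~\cite{BDHOZ}. The variational formula is in the spirit of Chatterjee and Varadhan~\cite{CV}, and its proof uses the pinning method of~\cite{Mon,RT}. The reverse of a collapse is a bootstrap percolation process, which was related to simple connectivity in~\cite{KPS,LuP,CPSTZ} through the fact that percolation implies simple connectivity. Theorem~\ref{thm:top} is an approximate converse. Curvature was used to show that sparse random complexes are not simply connected in~\cite{BHK,KN}.

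Section~\ref{sec:back} sets up the encoding and the sampling from a schedule. Theorem~\ref{thm:coll} is proved in Section~\ref{sec:coll}, the results on contractible complexes in Section~\ref{sec:contr}, and Theorem~\ref{thm:const} in Section~\ref{sec:const}. Section~\ref{sec:open} lists some remaining problems.

\section{Background}\label{sec:back}

Logarithms are natural, and $H$ denotes Shannon entropy. We call a $(d-1)$-face a {\em ridge}, and the {\em facets} of a $d$-face are the $d+1$ ridges that it contains. The set of all ridges on $[n]$ is $R$, and $N=|R|=\binom nd$. Since $(N-\binom{n-1}d)\log n=o(N)$, the exponent $\binom{n-1}d$ in our theorems can be replaced by $N$. We write $\tau+v$ and $\tau-u$ for adding and removing a vertex. Whether a complex is $d$-collapsible depends only on its set of $d$-faces.

\subsection{Acyclic matchings and parking functions}

Given a linear order on $R$, the {\em degree} $\deg(\tau)$ of a ridge is the number of vertices $v\notin\tau$ for which $\tau$ is the last facet of $\tau+v$.

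An {\em acyclic matching} assigns vertices $v(\tau)\notin\tau$ to some of the ridges, called {\em matched}, so that in some linear order on $R$ every matched $\tau$ is the last facet of $\tau+v(\tau)$. We recall two standard facts from discrete Morse theory~\cite{forman}.

First, a set of $d$-faces is $d$-collapsible if and only if it equals $\{\tau+v(\tau)\}$ for some acyclic matching. Indeed, the matched ridges can be collapsed from last to first. Conversely, given a collapse, list the surviving ridges first and then the removed ones in reverse order.

Second, an acyclic matching is determined by its set of matched ridges and its set of $d$-faces. The sum of the positions of the matched ridges is the same for every matching between these two sets. If one matching picks the last facet of every $d$-face, then so must any other.

A function $\kappa:R\to\Z_{\ge0}$ is a {\em parking function} if there is a linear order on $R$ in which $\kappa(\tau)\le\deg(\tau)$ for every $\tau$. In both definitions we say that the order is a {\em witness}.

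\begin{lemma}\label{lem:park}
There is a bijection between acyclic matchings and parking functions, under which the unmatched ridges are the zeros of the parking function.
\end{lemma}

\begin{proof}
We build the ridges one at a time. A vertex $v$ is {\em available} to an unbuilt ridge $\tau$ if all the other facets of $\tau+v$ are built. Each step makes at most one new vertex available to $\tau$, so the available vertices form a list that grows at its end. In each step we build the lexicographically first unbuilt ridge that is {\em ready}, in one of the following two senses.

Given a parking function $\kappa$, a ridge $\tau$ is ready if its list has at least $\kappa(\tau)$ entries. We let $v(\tau)$ be the $\kappa(\tau)$-th entry, and leave $\tau$ unmatched if $\kappa(\tau)=0$. Given an acyclic matching, $\tau$ is ready if it is unmatched or if $v(\tau)$ is on its list. We let $\kappa(\tau)$ be $0$ or the position of $v(\tau)$, respectively.

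Neither procedure gets stuck, since the earliest unbuilt ridge in a witness order is ready. In both cases the order of building is a witness for the output. If the output of one procedure is fed to the other, then by induction the same ridges are ready at every step. Hence the two maps are inverse to each other.
\end{proof}

\subsection{Sampling from a schedule}\label{sec:sample}

Fix a schedule and a finite vertex set. Give the vertices independent types with law $\mu$, and write $w_\tau,f_\tau,a_\tau$ for the functions that correspond to the types of the ridge $\tau$. Let $\Phi_\tau$ be the distribution function of $f_\tau$. Take independent uniform variables $\xi_\tau\in(0,1)$ and set
\[
t_\tau=w_\tau^{-1}(\xi_\tau),\qquad K_\tau=\Phi_\tau^{-1}(\xi_\tau),
\]
where $w^{-1}(s)=\min\{t:w(t)\ge s\}$. The {\em times} $t_\tau$ are almost surely distinct, and we order the ridges by time. Given the types, the variables $K_\tau$ are independent with densities $f_\tau$. Condition~(\ref{eqn:schedule}) gives
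\begin{equation}\label{eqn:Ka}
K_\tau\le a_\tau(t_\tau).
\end{equation}

Condition on $\xi_\tau$ and on the types of the vertices of $\tau$. The events that $\tau$ is the last facet of $\tau+v$ are then independent for different $v$, and each has probability $a_\tau(t_\tau)$. Thus $\deg(\tau)$ is conditionally binomial. Since every $d$-face has exactly one last facet,
\begin{equation}\label{eqn:mean}
\E[a_\tau(t_\tau)]=\frac1{d+1}.
\end{equation}

\section{Enumeration of collapsible hypertrees}\label{sec:coll}

\subsection{The lower bound in Theorem~\ref{thm:coll}}

Fix a schedule of finite entropy. Split $[n]=U\cup V$, where $1\in U$ and $|U|=\lceil n^{2/3}\rceil+1$, and sample from the schedule on $V$. Define
\[
\kappa(\tau)=\begin{cases}0&1\in\tau,\\ 1&1\notin\tau\mbox{ and }\tau\cap U\ne\emptyset,\\ \lfloor|V|K_\tau\rfloor+1&\tau\subseteq V.\end{cases}
\]
List these three groups of ridges in this order, with the third group ordered by time. A ridge $\tau$ of the second group is the last facet of $\tau+1$, so its degree is positive. For $\tau\subseteq V$ every vertex of $U$ counts toward $\deg(\tau)$. By Hoeffding's inequality, with probability $1-e^{-\Omega(n^{1/3})}$ every $\tau\subseteq V$ satisfies
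\[
\deg(\tau)\ge|U|+|V|a_\tau(t_\tau)-n^{2/3}\ge\kappa(\tau),
\]
where we used~(\ref{eqn:Ka}). In that case $\kappa$ is a parking function whose zeros are exactly the ridges through the vertex $1$.

Such a parking function yields a $d$-collapsible set of $\binom{n-1}d$ faces, that is, a member of $\Cnd$. Distinct functions yield distinct hypertrees, since they have the same matched ridges. Therefore
\[
H(\kappa)\le\log2+\log|\Cnd|+e^{-\Omega(n^{1/3})}N\log(n+1).
\]
On the other hand, a variable $K$ with density $f$ satisfies $H(\lfloor|V|K\rfloor)\ge h(f)+\log|V|$, because averaging $f$ over intervals does not decrease its entropy. Conditioning on the types, we get
\[
H(\kappa)\ge\binom{|V|}d\big(\ent(w,f)+\log|V|\big)\ge N\big(\ent(w,f)+\log n-o(1)\big).
\]
The lower bound follows by taking the supremum over all schedules.

\subsection{The upper bound in Theorem~\ref{thm:coll}}

We prove a more robust statement, which is needed for Theorem~\ref{thm:main}.

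\begin{theorem}\label{thm:near}
Let $r_n=o(N)$. There are at most $((\theta_d+o(1))n)^N$ sets of at most $N$ $d$-faces on $[n]$ that can be made $d$-collapsible by deleting at most $r_n$ faces.
\end{theorem}

We begin by showing that a small set of ridges can be enclosed in a small set that has little effect on any ridge outside it.

\begin{claim}\label{clm:heavy}
Let $0<\gamma<1$ and $E\subseteq R$. There is a set $\bar E\supseteq E$ of at most $(2/\gamma)^d|E|$ ridges such that for every ridge $\tau\notin\bar E$, at most $2^d\gamma n$ of the $d$-faces $\tau+v$ have a facet in $\bar E$.
\end{claim}

\begin{proof}
The {\em density} of a set $\rho$ of $j\le d$ vertices is the fraction of the ridges containing $\rho$ that belong to $E$. Call $\rho$ {\em heavy} if its density is at least $\gamma^{d-j}$, and let $\bar E$ be the set of ridges that contain a heavy set. Then $E\subseteq\bar E$. At most $\binom dj\gamma^{j-d}|E|$ ridges contain a heavy $j$-set, which gives the bound on $|\bar E|$.

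Suppose that $\tau\notin\bar E$ and that $\tau+v$ has a facet in $\bar E$. Then $\rho+v$ is heavy for some $\rho\subsetneq\tau$. The density of $\rho$ is the average of the densities of the sets $\rho+v$, and $\rho$ is not heavy. Hence each $\rho$ accounts for at most $\gamma n$ vertices $v$.
\end{proof}

For an integer $L\ge3$, let $\mathcal Z_L\subseteq\{0,\ldots,L-1\}^R$ be the set of vectors $(\lfloor L\kappa(\tau)/n\rfloor)_{\tau\in R}$, where $\kappa$ ranges over all parking functions. The main step is to extract a schedule from the uniform distribution on $\mathcal Z_L$.

\begin{lemma}\label{lem:coarse}
There are numbers $\varepsilon_L$, which tend to $0$ as $L\to\infty$, such that
\[
\limsup_{n\to\infty}\frac1N\log|\mathcal Z_L|\le\log(\theta_dL)+\varepsilon_L.
\]
\end{lemma}

\begin{proof}
Fix $L$, and let $Z$ be uniform in $\mathcal Z_L$. Its law is invariant under permutations of $[n]$.

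\smallskip\noindent{\em Step 1: Pinning.} Let $Z^{(s)}$ be the restriction of $Z$ to the ridges that meet $[s]$. Put $H_s=H(Z_\tau\mid Z^{(s)})$ for a ridge $\tau$ disjoint from $[s]$. By symmetry this does not depend on $\tau$. It is nonincreasing in $s$ and lies in $[0,\log L]$, so there is an $s=O(\sqrt n)$ with $H_s-H_{s+2}\le\log L/\sqrt n$. Let $V=[n]\setminus[s]$.

Consider a set $\omega\subseteq V$ of $d+2$ vertices and a ridge $\tau\subset\omega$. Every other ridge in $\omega$ meets the pair $\omega\setminus\tau$. By symmetry, the mutual information between $Z_\tau$ and the values of $Z$ on the other ridges of $\omega$, given $Z^{(s)}$, is at most $H_s-H_{s+2}$. By the chain rule and Pinsker's inequality, the expected total variation distance between the conditional law of $(Z_\tau)_{\tau\subset\omega}$ and the product of its marginals is $o(1)$.

The variable $Z^{(s)}$ takes $e^{o(N)}$ values. So with probability at least $1/2$ its value is shared by at least $e^{-o(N)}|\mathcal Z_L|$ members of $\mathcal Z_L$. By Markov's inequality we can fix such a value for which the above distance, averaged over $\omega$, is $o(1)$. From now on all probabilities and entropies are conditioned on this value. By subadditivity,
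\begin{equation}\label{eqn:subadd}
\log|\mathcal Z_L|\le\sum_{\tau\subseteq V}H(Z_\tau)+o(N).
\end{equation}

\smallskip\noindent{\em Step 2: A deterministic process.} For a function $y$ from the ridges in $V$ to $[0,1]$, let
\[
Ay(\tau)=\frac1{|V|}\sum_{v\in V\setminus\tau}\ \prod_{u\in\tau}y(\tau-u+v).
\]
Define $y_0=0$ and
\[
y_{j+1}(\tau)=\Pr\big[Z_\tau\le1+L\cdot Ay_j(\tau)\big].
\]
This sequence is nondecreasing and each coordinate takes finitely many values, so it is eventually equal to some function $y$. We claim that $y(\tau)=1$ for all but $o(N)$ ridges $\tau\subseteq V$.

Consider the random set $S=\{\tau\subseteq V:Z_\tau\le1+L\cdot Ay(\tau)\}$, which contains $\tau$ with probability $y(\tau)$. Expand $(A\mathbf 1_S(\tau)-Ay(\tau))^2$ as a sum over pairs of vertices $v,v'$. For $v\ne v'$ the corresponding term is a bounded function of the values of $Z$ on $2d$ distinct ridges of $\omega=\tau+v+v'$. It would have mean zero if these values were independent. Step 1 therefore gives
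\[
\sum_{\tau\subseteq V}\E\big[(A\mathbf 1_S(\tau)-Ay(\tau))^2\big]=o(N).
\]
Let $E$ consist of the ridges that meet $[s]$ and the ridges $\tau\subseteq V$ with $A\mathbf 1_S(\tau)>Ay(\tau)+\frac1{2L}$. Then $\E|E|=o(N)$. Apply Claim~\ref{clm:heavy} with $2^d\gamma=\frac1{2L}$, so that $\E|\bar E|=o(N)$.

We show that $S\cup\bar E=R$ always holds. Let $\kappa$ be a parking function that gives rise to $Z$, and fix a witness order. Suppose that $\tau$ is the first ridge outside $S\cup\bar E$. Note that $\tau\subseteq V$. If $v$ counts toward $\deg(\tau)$, then either all the other facets of $\tau+v$ are in $S$, or one of them is in $\bar E$. Hence
\[
\kappa(\tau)\le\deg(\tau)\le|V|\cdot A\mathbf 1_S(\tau)+\frac n{2L}\le n\left(Ay(\tau)+\frac1L\right).
\]
This implies that $\tau\in S$, a contradiction.

It follows that $\sum_\tau(1-y(\tau))\le\E|\bar E|=o(N)$. Since $1-\prod y\le\sum(1-y)$, also $\sum_\tau(1-Ay(\tau))=o(N)$. Thus $Ay(\tau)\ge1-1/L$ for all but $o(N)$ ridges, and for these $y(\tau)=1$, as claimed.

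\smallskip\noindent{\em Step 3: The schedule.} Let $\delta=2/L$ and $I=V\cup\{*\}$. The type $*$ has mass $\delta$, and the remaining mass is spread evenly on $V$. Below, $\xi$ is an independent uniform variable in $[0,1]$. There are three kinds of tuples $x\in I^d$.
\begin{enumerate}
\item Suppose that $x$ has $j\ge1$ coordinates equal to $*$. Let $w_x$ be uniform on $[-j-1,-j]$, and let $f_x$ be the density of $\delta\xi^d$. Replacing a coordinate of $x$ by $*$ does not decrease $w_x(t)$. So $a_x(t)\ge\delta w_x(t)^d$, which gives~(\ref{eqn:schedule}). Here $h(f_x)\ge\log\delta-d$.
\item Suppose that $x\in V^d$ has a repeated coordinate, or lists a ridge $\tau$ with $y(\tau)<1$. Let $w_x$ be uniform on $[-1,0]$, and let $f_x$ be uniform on $[0,\delta]$. Condition~(\ref{eqn:schedule}) holds since $a_x(t)\ge\delta$ for $t\ge-1$. These tuples have total mass $o(1)$.
\item Suppose that $x$ lists a ridge $\tau$ with $y(\tau)=1$. Let $w_x$ vanish on $t\le0$ and interpolate linearly between the values $w_x(j)=y_j(\tau)$. Let $f_x$ be the density of $K=(1-\delta)(Z_\tau+\xi)/L$. For $j\le t\le j+1$ we have $a_x(t)\ge\delta+(1-\delta)Ay_j(\tau)$. Hence $Z_\tau\le1+L\cdot Ay_j(\tau)$ implies $K\le a_x(t)$, and so $\Pr[K\le a_x(t)]\ge y_{j+1}(\tau)\ge w_x(t)$. Here $h(f_x)=H(Z_\tau)-\log L+\log(1-\delta)$.
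\end{enumerate}
The tuples of the first kind have mass at most $d\delta$, and all the entropies $h(f_x)$ are nonpositive. Consequently,
\[
\log\theta_d\ge\ent(w,f)\ge\frac1N\sum_{\tau\subseteq V}H(Z_\tau)-\log L+\log(1-\delta)+d\delta(\log\delta-d)-o(1).
\]
Together with~(\ref{eqn:subadd}) this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Each set in question consists of $r\le r_n$ arbitrary faces and a $d$-collapsible set of at most $N-r$ faces. By Lemma~\ref{lem:park}, the latter is determined by a parking function with at least $r$ zeros. To specify this function, choose its image in $\mathcal Z_L$ and $r$ of its zeros. Every other value then has at most $\lceil n/L\rceil$ possibilities. There are at most $nN$ $d$-faces, so the number of sets is at most
\[
\sum_{r\le r_n}\binom{nN}r\binom Nr|\mathcal Z_L|\left\lceil\frac nL\right\rceil^{N-r}
\le|\mathcal Z_L|\left\lceil\frac nL\right\rceil^{N}\sum_{r\le r_n}\frac{(LN^2)^r}{r!^2}.
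\]
The last sum is $e^{o(N)}$. Now apply Lemma~\ref{lem:coarse} and let $L\to\infty$.
\end{proof}

The case $r_n=0$ completes the proof of Theorem~\ref{thm:coll}.

\section{Contractible $2$-complexes}\label{sec:contr}

In this section $d=2$ and $N=\binom n2$.

\subsection{Proof of Theorem~\ref{thm:top}}

We try to build $X$ from a spanning tree by reversed collapses. The next lemma shows that whenever this process stalls, $\Gamma(X)$ has a cycle that can be absorbed at a bounded cost, however long that cycle is.

\begin{lemma}\label{lem:cycle}
Let $X$ be a finite simply connected $2$-complex, and let $S$ be a proper subset of its edges that contains a spanning tree. Suppose that no triangle has exactly two edges in $S$, and call a triangle {\em outer} if it has no edge in $S$. Then $\Gamma(X)$ has a cycle that avoids $S$ and passes through at most five outer triangles.
\end{lemma}

\begin{proof}
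Assume that there is no such cycle. Let $G$ be the group generated by the oriented edges of $X$, in which the boundaries of the triangles and the edges of $S$ are declared trivial. Since $S$ contains a spanning tree, $G$ is a quotient of $\pi_1(X)$, so $G$ is trivial. We will find a nontrivial element in it.

A triangle with exactly one edge in $S$ gives a relation $e=f^{\pm1}$ between its other two edges. In $\Gamma(X)$, these triangles and the edges outside $S$ span a forest, since a cycle among them would have no outer triangle. Call the set of edges of $X$ in a component of this forest a {\em class}. There is at least one class. By eliminating generators along the forest, we obtain a presentation of $G$ with one generator for every class and one relator of length three for every outer triangle.

A {\em side} is a pair formed by an outer triangle and one of its edges. Let $\Gamma'$ be the bipartite multigraph on the classes and the outer triangles in which every side joins its triangle to the class of its edge. A cycle of $\Gamma'$ lifts to a cycle of $\Gamma(X)$ that avoids $S$ and has the same outer triangles: inside each class, follow the path in the forest. By our assumption, $\Gamma'$ has no cycle of length at most $10$.

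Let $P$ be the complex of the new presentation. It has one vertex, a loop for every class, and an equilateral Euclidean triangle for every relator. The link of the vertex has two nodes $c^+,c^-$ for every class $c$, and an arc of length $\pi/3$ for every corner of an outer triangle. A side whose edge is in $c$ has one end at $c^+$ and the other at $c^-$.

Follow a cycle of $j$ arcs in the link. Along each arc it passes from one side of a triangle to another side of that triangle. At each node it passes between two different sides of the same class, since no side has both ends at one node. We thus obtain a closed non-backtracking walk of length $2j$ in $\Gamma'$, and so $j\ge6$.

Hence every cycle in the link has length at least $2\pi$. By the link condition, $P$ is nonpositively curved, and by the Cartan--Hadamard theorem its universal cover is CAT(0)~\cite[II.5.2, II.5.6 and II.4.1]{BH}. The loop of a class lifts to a local geodesic in the cover. In a CAT(0) space local geodesics are geodesics~\cite[II.1.4]{BH}, so the lift has distinct endpoints. The loop is therefore nontrivial in $\pi_1(P)=G$, a contradiction.
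\end{proof}

Let $X$ be contractible. We construct an acyclic matching in $X$ by adding its edges to a set $S$, and the order of addition will be the witness. Initially $S$ is a spanning tree, whose edges are unmatched. Whenever a triangle has exactly two edges in $S$, we add its third edge and match it to that triangle.

If there is no such triangle and some edge is still outside $S$, take a cycle as in Lemma~\ref{lem:cycle}. Remove its outer triangles, or one arbitrary triangle if it has none. What remains is a union of at most five paths $e_1,\sigma_1,e_2,\ldots,\sigma_{j-1},e_j$, in which the third edge of every $\sigma_i$ is already in $S$. For each path, add $e_1$ as an unmatched edge, and then add $e_2,\ldots,e_j$ in turn, matching $e_{i+1}$ to $\sigma_i$.

After this step all the edges on the cycle are in $S$, so no later cycle uses any of them. No later cycle uses one of its triangles either, because a cycle through a triangle uses two of its three edges. The cycles are thus pairwise disjoint, and at most $5\nu(X)$ edges outside the spanning tree are left unmatched. Since $\chi(X)=1$, the number of triangles equals the number of edges outside the tree. Hence at most $5\nu(X)$ triangles are unmatched, and deleting them leaves a $2$-collapsible complex.\qed

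\subsection{Proof of Theorem~\ref{thm:main}}

\begin{claim}\label{clm:cycles}
For large $n$, at most $(n/e)^N$ sets $X$ of at most $N$ triangles on $[n]$ have $\nu(X)>3n^2/\log n$.
\end{claim}

\begin{proof}
Call a cycle of $\Gamma(X)$ {\em short} if it has at most $\ell=\frac14\log n$ triangles. A family of disjoint cycles has at most $N/\ell\le2n^2/\log n$ members that are not short. So every $X$ in the claim has $r=\lceil n^2/\log n\rceil$ disjoint short cycles.

Let $Y$ contain every triangle independently with probability $3/n$. The complete $2$-complex has at most $N(2n)^{j-1}$ cycles with $j$ triangles. Indeed, choose the first edge, then choose the next triangle and edge $j-1$ times, and note that the last triangle is determined. The expected number of short cycles in $\Gamma(Y)$ is therefore at most
\[
\sum_{j\le\ell}N(2n)^{j-1}(3/n)^j\le n6^\ell\le n^{1.45}.
\]
Hence $\Gamma(Y)$ has $r$ disjoint short cycles with probability at most $n^{1.45r}/r!\le n^{-r/2}\le e^{-N}$. On the other hand, every fixed $X$ with at most $N$ triangles satisfies
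\[
\Pr[Y=X]\ge(3/n)^N(1-3/n)^{\binom n3}=(3/n)^Ne^{-(1+o(1))N}\ge n^{-N}.
\]
The claim follows by comparing the two estimates.
\end{proof}

A complex $X\in\mathcal K_n$ has at most $N$ triangles, since $\chi(X)=1$. An edge of $X$ that lies in no triangle is a bridge of the $1$-skeleton, as otherwise it supports a nontrivial cohomology class. There are fewer than $n$ bridges, so the triangles of $X$ determine it up to $e^{o(N)}$ possibilities.

By Claim~\ref{clm:cycles} and Theorem~\ref{thm:top}, all but at most $((1/e+o(1))n)^N$ members of $\mathcal K_n$ can be made $2$-collapsible by deleting at most $15n^2/\log n$ triangles. By Theorem~\ref{thm:near}, at most $((\theta_2+o(1))n)^N$ members have this property. Each of the three classes in Theorem~\ref{thm:main} lies between $\mathcal C_{n,2}$ and $\mathcal K_n$, and $|\mathcal C_{n,2}|=((\theta_2+o(1))n)^N$ by Theorem~\ref{thm:coll}. Since $\theta_2\ge2/e$, both assertions follow.\qed

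\subsection{Proof of Corollary~\ref{cor:rare}}

Let $T$ be a uniform $2$-hypertree. Hypertrees are the bases of a matroid, and Anari, Oveis Gharan and Vinzant~\cite{AOV} proved that the basis generating polynomial of every matroid is log-concave on the positive orthant. Every triangle belongs to $T$ with probability $3/n$. Comparing the logarithm of this polynomial with its tangent plane at $(1,\ldots,1)$ gives
\[
\E\prod_{\sigma\in T}z_\sigma\le\exp\Big(\frac3n\sum_\sigma(z_\sigma-1)\Big).
\]
For a set $F$ of $m$ triangles, put $z_\sigma=n/3$ on $F$ and $z_\sigma=1$ elsewhere. We obtain
\begin{equation}\label{eqn:spread}
\Pr[F\subseteq T]\le(3e/n)^m.
\end{equation}

By Theorem~\ref{thm:main}, it suffices to bound the probability that $T$ contains an acyclic matching with only $O(n^2/\log n)$ unmatched edges. Let $\beta=1/200$, choose $\delta>0$ with $2(8\delta/\beta)^\beta\le4\beta$, and let $m=\lfloor\delta N\rfloor$. Let $F$ be the set of triangles matched to the first $m$ matched edges in a witness order. Let $G$ be the graph formed by these $m$ edges and the unmatched edges, so $|G|\le2m$. Let $D$ be the set of vertices that have more than $\beta n$ neighbors in $G$. Then $|D|\le2\delta n/\beta$. Suppose that $m_1$ of the $m$ matched edges meet $D$. There are $e^{o(N)}$ choices for $D$, for $m_1$ and for the unmatched edges, and we count the possible sets $F$ for each choice.

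Start with the unmatched edges built. Repeatedly take the lexicographically first pair $(\tau,v)$, not yet examined, such that $\tau$ is unbuilt and $v$ is available to it. Ask whether $\tau\in G$ and $v=v(\tau)$, and if so build $\tau$. This procedure builds all of $G$, and the answers determine $F$. Every question corresponds to a different path of length two in $G$. So at most $2|D||G|\le8\delta nm/\beta$ questions concern an edge $\tau$ that meets $D$, and $m_1$ of them are answered positively. The total number of questions is at most
\[
\frac12\sum_v\deg_G(v)^2\le2\beta nm+n(m_1+o(N))\le(3\beta m+m_1)n.
\]
We record the positions of the positive answers separately for the edges that meet $D$ and for the others. The number of possible sets $F$ is then at most
\[
\frac{(8\delta nm/\beta)^{m_1}\big((3\beta m+m_1)n\big)^{m-m_1}}{m_1!\,(m-m_1)!}
\le(2en)^m\left(\frac{8\delta}\beta\right)^{m_1}\left(3\beta+\frac{m_1}m\right)^{m-m_1}\le(8e\beta n)^m.
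\]
For the last inequality, consider the cases $m_1\le\beta m$ and $m_1>\beta m$ and use the choice of $\delta$. By~(\ref{eqn:spread}), the probability in question is at most $e^{o(N)}(24e^2\beta)^m\le e^{o(N)}0.9^m$.\qed

\section{The constants $\theta_d$}\label{sec:const}

\subsection{Proof of Theorem~\ref{thm:const}: numerical bounds}

For $c>0$, Gibbs' inequality gives $h(f)\le c\int uf(u)\,du+\log\frac{1-e^{-c}}c$ for every density $f$ on $[0,1]$. By~(\ref{eqn:Ka}) and~(\ref{eqn:mean}), $\E[K_\tau]\le\frac1{d+1}$ in every schedule. Therefore
\[
\theta_d\le e^{c/(d+1)}\cdot\frac{1-e^{-c}}c.
\]
Taking $c=2.15$ gives $\theta_2<0.842$, and taking $c=d+1$ gives $\theta_d<e/(d+1)$.

For the lower bound on $\theta_2$, let the types be standard exponential variables, and let $w_{(x,y)}(t)=e^{(x+y)t}$ for $t\le0$. Then $a_{(x,y)}(t)=e^{(x+y)t}/(1-2t)$ for $t\le0$. Let $f_\tau$ be the conditional density of $a_\tau(t_\tau)$ given the types, so that~(\ref{eqn:schedule}) holds with equality. Write $S=x+y$ and $t_\tau=-Y/S$, where $Y$ is an independent standard exponential variable, and let $W=S+2Y$. The entropy of the schedule is
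\[
\E\log\frac{a_\tau'(t_\tau)}{w_\tau'(t_\tau)}=\E\log\frac{S(W+2)}{W^2}.
\]
The densities of $S$ and $W$ are $ue^{-u}$ and $2e^{-u/2}-(u+2)e^{-u}$. Let $\gamma_0$ be Euler's constant and $J_i=\int_0^\infty\frac{e^{-u}}{u+i}\,du$, so that $J_1=0.596347\ldots$ and $J_2=0.361328\ldots$. Integration by parts gives
\[
\E\log S=1-\gamma_0,\qquad\E\log W=4\log2-1-\gamma_0,\qquad\E\log(W+2)=\log2-1+4J_1-J_2.
\]
Hence $\log\theta_2\ge2+\gamma_0-7\log2+4J_1-J_2>-0.2508$, and $\theta_2>0.778$.

Kalai's cone construction shows that $|\mathcal C_{n+1,d}|\ge|\mathcal C_{n,d}||\mathcal C_{n,d-1}|$; see~\cite[Section 1]{LP}. For $d\ge3$, iterating this inequality and using Theorem~\ref{thm:coll} yields
\[
\log|\Cnd|\ge\sum_{d<j<n}\log|\mathcal C_{j,d-1}|=N\left(\log(\theta_{d-1}n)-\frac1d+o(1)\right).
\]
So the sequence $\theta_de^{1+1/2+\cdots+1/d}$ is nondecreasing. It is bounded, since $\theta_d<e/(d+1)$. Hence the limit $\lambda$ exists, and $e\ge\lambda\ge\theta_2e^{3/2-\gamma_0}>1.95$.

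\subsection{Proof of Theorem~\ref{thm:const}: the gap in high dimensions}

Suppose that $\lambda=e$. Then there are schedules, one for each $d$, with $\ent(w,f)+\log(d+1)\to1$. In this subsection all limits are taken as $d\to\infty$. We sample from these schedules on only $2d+1$ vertices, and we will find more $d$-faces with independent boundaries than the rank of the boundary operator allows.

For $0<s<1$ let
\[
b_\tau(s)=(d+1)\,a_\tau(w_\tau^{-1}(s)),\qquad\ell(s)=-\log(1-s).
\]
The function $b_\tau$ is nondecreasing and depends only on the types of $\tau$.

\begin{claim}\label{clm:flat}
For every $0<s<1$, $b_\tau(s)\to\ell(s)$ in probability.
\end{claim}

\begin{proof}
Consider the relative entropy of the law of $(d+1)K_\tau$, given the types, with respect to the standard exponential law. Its expectation is $(d+1)\E[K_\tau]-\ent(w,f)-\log(d+1)\le o(1)$. By Pinsker's inequality, the quantile $(d+1)\Phi_\tau^{-1}(s)$ tends to $\ell(s)$ in probability. By~(\ref{eqn:schedule}) this quantile is at most $b_\tau(s)$, so dominated convergence gives $\E\int_0^1(\ell-b_\tau)_+\to0$. By~(\ref{eqn:mean}), $\E\int_0^1b_\tau=1=\int_0^1\ell$. Hence $\E\int_0^1|b_\tau-\ell|\to0$. The claim follows since $b_\tau$ is monotone and $\ell$ is continuous.
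\end{proof}

Order the $d$-faces by the time of their last facet, and break ties by the time of their second last facet. Say that $\sigma$ is {\em first at} a facet $\rho$ if it is the earliest $d$-face that contains $\rho$. Call $\sigma$ {\em exceptional} if it is first at some facet, but not at its last facet.

\begin{claim}\label{clm:rank}
A fixed $d$-face is exceptional with probability $o(1)$.
\end{claim}

\begin{proof}
The faces that are first at some facet have linearly independent boundaries, since each has a facet that lies in no earlier face. There are thus at most $\binom{2d}d$ of them, which is a fraction $\frac{d+1}{2d+1}$ of all the $d$-faces. The faces that are first at their last facet are in bijection with the ridges of positive degree. On $2d+1$ vertices there are as many ridges as $d$-faces, and by Claim~\ref{clm:flat},
\[
\Pr[\deg(\tau)>0]=1-\E\left(1-\frac{b_\tau(\xi_\tau)}{d+1}\right)^{d+1}\longrightarrow1-\int_0^1e^{-\ell(s)}ds=\frac12.
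\]
The claim follows by subtraction and symmetry.
\end{proof}

We complete the proof by showing that a fixed face $\sigma$ is exceptional with probability bounded away from zero. Define $s_0<s_1<s_2$ by $\ell(s_0)=6$, $\ell(s_1)=9$ and $\ell(s_2)=10$, and put $q_\tau=w_\tau^{-1}(s_2)$. A facet $\tau$ of a $d$-face is {\em leading} if at most one other facet $\rho$ has $q_\rho\ge q_\tau$. This depends only on the types, and every $d$-face has at most two leading facets. Let $c_\tau/(d+1)$ be the probability that $\tau$ is leading in $\tau+z$, given the types of $\tau$. Then $\E[c_\tau]\le2$. Call $\tau$ {\em normal} if
\[
c_\tau\le4,\qquad b_\tau(s_0)\ge5,\qquad b_\tau(s_2)\le11.
\]
By Markov's inequality and Claim~\ref{clm:flat}, a ridge is normal with probability at least $\frac12-o(1)$.

For a facet $\tau$ of $\sigma$, let $M_\tau$ be the event that the latest time among the other facets of $\sigma$ lies in $(w_\tau^{-1}(s_0),w_\tau^{-1}(s_1)]$. Let $\Delta_\tau$ be its probability given the types of $\sigma$. Given only the types of $\tau$, the mean of $\Delta_\tau$ is $(b_\tau(s_1)-b_\tau(s_0))/(d+1)$. By Claim~\ref{clm:flat},
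\[
\E\sum_{\tau\subset\sigma\text{ normal}}\Delta_\tau\ge\frac32-o(1).
\]
If $\sigma$ has a normal facet, let $\rho$ be the lexicographically first one that maximizes $q_\rho$. Omitting $\rho$ reduces the sum by at most $1$. The events $M_\tau\cap\{s_1<\xi_\tau<s_2\}$ are disjoint, since each of them makes $\tau$ the last facet of $\sigma$. So with probability at least $(s_2-s_1)(\frac12-o(1))$, one of these events occurs for a normal facet $\tau\ne\rho$. In that case $t_\tau\le q_\tau\le q_\rho$. Condition on types and times in $\sigma$ for which this happens.

For each of the $d$ vertices $z\notin\sigma$ consider two events:
\begin{itemize}
\item $A_z$: all the facets of $\tau+z$ other than $\tau$ have time at most $w_\tau^{-1}(s_0)$.
\item $B_z$: all the facets of $\rho+z$ other than $\rho$ have time at most $q_\rho$.
\end{itemize}
If $A_z$ holds then $\tau+z$ precedes $\sigma$. If $B_z$ fails then $\sigma$ precedes $\rho+z$. Hence $\sigma$ is exceptional if some $A_z$ holds and no $B_z$ holds. The pairs $(A_z,B_z)$ are independent for different $z$. Since $\tau$ and $\rho$ are normal, $\Pr[A_z]\ge\frac5{d+1}$ and $\Pr[B_z]\le\frac{11}{d+1}$.

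With probability at least $\frac{5-4}{d+1}$, the event $A_z$ holds and $\rho$ is not leading in $\rho+z$. When $\rho$ is not leading, two other facets $\rho'$ of $\rho+z$ have $q_{\rho'}\ge q_\rho$. The faces $\rho+z$ and $\tau+z$ share only one facet, so we can choose such a $\rho'$, as a function of the types, that is not a facet of $\tau+z$. Then $\xi_{\rho'}$ is independent of $A_z$ given the types, and $B_z$ fails if $\xi_{\rho'}>s_2$. It follows that $\Pr[A_z\setminus B_z]\ge\frac{e^{-10}}{d+1}$.

The function $(1-p)^d-(1-p-p')^d$ decreases in $p$ and increases in $p'$. So the conditional probability that $\sigma$ is exceptional is at least
\[
\left(1-\frac{11}{d+1}\right)^d-\left(1-\frac{11+e^{-10}}{d+1}\right)^d,
\]
which tends to a positive limit. This contradicts Claim~\ref{clm:rank}, and therefore $\lambda<e$.\qed

\section{Discussion and open questions}\label{sec:open}

Our results work on the scale $e^{o(n^d)}$, and several natural problems remain.

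\begin{itemize}
\item What are the values of $\theta_2$ and $\lambda$? Is the supremum in Definition~\ref{def:schedule} attained, and does an optimal schedule describe the local structure of a uniformly random collapsible hypertree?

\item How many triangles must be deleted from a typical contractible $2$-complex to make it $2$-collapsible? Theorem~\ref{thm:main} gives $O(n^2/\log n)$, while the suspicion of Lofano and Newman~\cite{LN} is that the answer is at least one. We do not know whether $|\mathcal C_{n,2}|$ is a vanishing fraction of the number of contractible $2$-hypertrees.

\item How many hypertrees are acyclic over $\Z$? For $d\ge3$ these are exactly the contractible hypertrees. Lemma~\ref{lem:cycle} relies on the fundamental group, so our method gives no upper bound for them. Theorem~\ref{thm:coll} gives a lower bound, and it would be very interesting to know whether that bound is sharp.
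\end{itemize}

\end{document}
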